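\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zu}{[0,1]}
\newcommand{\ep}{\varepsilon}
\newcommand{\caf}{\mathcal{F}}
\newcommand{\cat}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Support}{Support}

\begin{document}

\title[Homogeneous spectra through distance functions]{Prescribing homogeneous multifractal spectra with distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80, 26A16; Secondary 28A78.}
\keywords{Multifractal analysis, local dimension, H\"older exponent, Hausdorff dimension}

\begin{abstract}
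Buczolich and Seuret proved that a countable supremum of step functions lying below the diagonal is, once the gaps of its support are filled with zeros, the spectrum of a homogeneously multifractal measure on $\zu$. We give a short and elementary proof of this theorem. Each step is realized by an explicit density $\dist(x,K)^{\varphi(x)-1}$, where $K$ is a Cantor set and $\varphi$ reads a sparse set of binary digits. The required measure is a sum of small copies of these densities. The versions for non-homogeneous measures and for monotone functions follow in a few lines. We also obtain their Darboux theorem from the pigeonhole principle, and allow atoms in it.
\end{abstract}

\maketitle

\section{Introduction}

A multifractal spectrum records the size of the sets on which a measure has a given local behavior. The inverse problem is to build a measure from its spectrum. Buczolich and Seuret \cite{BS} solved it on $\zu$ for a large class of spectra, with the further requirement that the same spectrum be seen in every subinterval. The purpose of this article is to prove their theorem in a simpler way. We first recall the quantities involved.

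\begin{definition}
The (lower) local dimension of a finite Borel measure $\mu$ at $x\in\R$ is
$$h_\mu(x)=\liminf_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r},$$
with $h_\mu(x)=+\infty$ outside the support of $\mu$.

A function $Z:\zu\to\R$ is in $C^\gamma_x$ when $|Z(y)-P(y)|=O(|y-x|^\gamma)$ as $y\to x$, for some polynomial $P$ of degree at most $\gamma$. Its H\"older exponent at $x$ is $h_Z(x)=\sup\{\gamma\ge0: Z\in C^\gamma_x\}$.
\end{definition}

\begin{definition}
Let $\mu$ be a measure on $\zu$. For $h\geq 0$, put
$$E_\mu(h)=\{x\in\zu:h_\mu(x)=h\},\qquad d_\mu(h)=\dim E_\mu(h),$$
where $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$. The map $d_\mu$ is the multifractal spectrum of $\mu$, and $\Support(d_\mu)=\{h:d_\mu(h)\ge0\}$. One calls $\mu$ homogeneously multifractal (HM) if $\dim (E_\mu(h)\cap U)=d_\mu(h)$ for all $h\ge0$ and all non-degenerate intervals $U\subset\zu$. The same vocabulary is used for functions.
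\end{definition}

The prescription of spectra goes back to Jaffard \cite{J}, who realized countable suprema of step functions as spectra of functions, using wavelets. Measures were first treated in \cite{BS}. Barral \cite{B} then prescribed upper semi-continuous spectra in $\R^d$, with measures carried by Cantor sets, and Barral and Seuret \cite{BaS} built fully supported measures with prescribed concave spectra. Neither result contains the theorems below. We refer to \cite{S} for a survey.

\medskip

The four theorems that we prove are due to Buczolich and Seuret \cite{BS}. The first is a restriction on HM spectra. It is stated in \cite{BS} for non-atomic measures, an assumption that we do not need.

\begin{theorem}\label{thdarboux}
If $\mu$ is a HM probability measure on $\zu$, then there is $\alpha\in\zu$ such that $\Support(d_\mu)\cap\zu=[\alpha,1]$.
\end{theorem}

The other three concern the following class of spectra.

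\begin{definition}\label{defF}
A function $f$ belongs to $\caf$ if there are numbers $0\le c_i\le a_i\le b_i\le1$, $i\geq1$, with $\alpha:=\inf_i a_i>0$, such that
$$f(h)=\sup\{c_i: h\in[a_i,b_i]\}\qquad(\sup\emptyset=-\infty).$$
We write $\Support(f)=\bigcup_i[a_i,b_i]$ and $\Support^*(f)=[\alpha,1]$.
\end{definition}

\begin{theorem}\label{thnonhm}
Let $f\in\caf$. There is a probability measure $\mu$ with support $\zu$ such that $d_\mu(h)=f(h)$ for all $h\neq1$, and $h_\mu=1$ Lebesgue-almost everywhere on $\zu$.
\end{theorem}

The main theorem is the homogeneous version, in which the gaps of $\Support(f)$ are filled as Theorem \ref{thdarboux} demands.

\begin{theorem}\label{thmain}
Let $f\in\caf$. There is a HM probability measure $\mu$ with support $\zu$ such that:
\begin{enumerate}
\item $d_\mu(h)=\max(f(h),0)$ for $h\in\Support^*(f)\setminus\{1\}$,
\item $d_\mu(h)=-\infty$ for $h\notin\Support^*(f)$,
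\item $E_\mu(1)$ has Lebesgue measure $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmono}
Let $f\in\caf$. There is a continuous, strictly increasing HM function $Z:\zu\to\R$ for which items (1)--(3) of Theorem \ref{thmain} hold with $Z$ in place of $\mu$.
\end{theorem}

The long part of the proof of Theorem \ref{thmain} in \cite{BS} is the construction of a monotone function with an affine spectrum. It goes by induction along a lacunary sequence of scales, and the oscillations must be analyzed at all intermediate scales. We replace it by the formula
$$d\nu(y)=\dist(y,K)^{\varphi(y)-1}\,dy .$$
If $K$ is thin enough and $\varphi$ is continuous, a geometric series shows that $h_\nu=\varphi$ on $K$. Away from $K$ the density is locally bounded, so no unwanted exponent appears. It only remains to find $\varphi$ with level sets of a given dimension, and one does this by letting $\varphi$ depend only on the binary digits whose rank is a square. Moreover, our way of adding these measures leaves the exponents unchanged on each Cantor set. Hence, unlike in \cite{BS}, the proof of Theorem \ref{thmain} uses neither Theorem \ref{thdarboux} nor an auxiliary function with constant H\"older exponent.

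\begin{remark}
Several ingredients are borrowed. The idea of placing small copies of the basic measures in the gaps left by the previous ones, at the price of a zero-dimensional exceptional set, comes from \cite[Section 6]{BS}. So does the concatenation used for Theorem \ref{thnonhm} \cite[Section 5]{BS}. Our proof of Theorem \ref{thdarboux} keeps the alternation between heavy and light balls of \cite[Section 3]{BS}, but needs no maximal inequality, no differentiation theorem and no separate argument for the exponent~$1$. Lemma \ref{lemint} is an instance of Aikawa's integral condition \cite{A}, which is familiar in the theory of distance weights \cite{DILTV}. Sets defined by digit restrictions are classical \cite[Chapter 1]{BP}. For functions, Esser and Seuret \cite{ES} also obtain spectra from the level sets of a continuous exponent. Section \ref{secmono} uses the second differences that serve in the usual proofs of non-differentiability of Takagi-type series.
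\end{remark}

Section \ref{secprel} fixes the notation. Theorem \ref{thdarboux} is proved in Section \ref{secdarboux}, on which the other three theorems do not depend. Section \ref{secblock} contains the basic measure. Sums of such measures give Theorem \ref{thnonhm} in Section \ref{secnonhm} and Theorem \ref{thmain} in Section \ref{sechm}. Theorem \ref{thmono} is deduced in Section \ref{secmono}.

\section{Notation and basic facts}\label{secprel}

Balls $B(x,r)$ are open. We write $\lambda$ for the Lebesgue measure and $\lambda_0$ for its restriction to $\zu$, so that $r\le\lambda_0(B(x,r))\le2r$ for $x\in\zu$ and $0<r\le1$. The dyadic intervals of generation $j$ are the intervals $[k2^{-j},(k+1)2^{-j})$. The letter $C$ denotes constants that may change from line to line.

The number $h_\mu(x)$ is the supremum of the $\gamma$ such that $\mu(B(x,r))=O(r^\gamma)$ as $r\to0$. It does not change when $\mu$ is multiplied by a positive constant, so we never normalize our measures. Also,
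\begin{equation}\label{min}
h_{\mu+\nu}=\min(h_\mu,h_\nu).
\end{equation}

We use two standard properties of the Hausdorff dimension \cite{F}. The dimension of a countable union is the supremum of the dimensions. If $E$ carries a probability measure giving mass at most $C2^{-jt}$ to every dyadic interval of generation $j$, for all $j\geq0$, then $\dim E\ge t$ (the mass distribution principle).

\section{The Darboux property of HM spectra}\label{secdarboux}

In this section $\mu$ is a non-zero finite measure on $\zu$.

\subsection{The smallest exponent}

\begin{lemma}\label{lembaire}
Let $\alpha\geq0$. If $\{h_\mu<\beta\}$ is dense in $\zu$ for all $\beta>\alpha$, then $\{h_\mu\le\alpha\}$ is dense in $\zu$.
\end{lemma}

\begin{proof}
Let $G_k$ be the set of $x\in\zu$ such that $\mu(B(x,r))>r^{\alpha+1/k}$ for some $0<r<1/k$. It is open in $\zu$, since $x\mapsto\mu(B(x,r))$ is lower semi-continuous, and it is dense by assumption. By Baire's theorem $\bigcap_kG_k$ is dense, and $h_\mu\le\alpha$ on this set.
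\end{proof}

\subsection{The intermediate exponents}

\begin{proposition}\label{propivt}
Let $0<\beta\le1$. If $\{h_\mu<\beta\}$ is dense in $\zu$, then $E_\mu(\beta)\ne\emptyset$.
\end{proposition}

\begin{proof}
Put $r_n=1/n!$. We choose balls $B_n=B(x_n,r_n)$, $n\ge2$, starting from $B_2=(0,1)$, such that
\begin{equation}\label{walk}
|x_{n+1}-x_n|\le(n-1)r_{n+1}\qquad\text{and}\qquad m_n:=\mu(B_n)/r_n^\beta\le n .
\end{equation}
The first condition says that $B(x_{n+1},2r_{n+1})\subset B_n$. Multiplying $\mu$ by a constant, we may assume $m_2\le2$. Suppose that $B_n$ has been chosen.

\begin{itemize}
\item If $m_n\ge1$, cut the interval $B(x_n,nr_{n+1})$ into $n$ equal parts, and let $B_{n+1}$ be the interior of one of them, with least mass. Then $\mu(B_{n+1})\le\mu(B_n)/n\le r_n^\beta$.
\item If $m_n<1$, choose $x_{n+1}$ within $(n-1)r_{n+1}$ of $x_n$ with $h_\mu(x_{n+1})<\beta$, taking $x_{n+1}=x_n$ whenever possible. Then $\mu(B_{n+1})\le\mu(B_n)<r_n^\beta$.
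\end{itemize}
In both cases $m_{n+1}\le(n+1)^\beta\le n+1$, and \eqref{walk} persists.

Let $x$ be the common point of the closures of the $B_n$. Then
$$B(x,r_{n+1})\subset B_n\subset B(x,2r_n).$$
For $r_{n+2}<r\le r_{n+1}$ this gives $\mu(B(x,r))\le nr_n^\beta\le(n+2)^3r^\beta$. Since $\log n=o(\log n!)$, we get $h_\mu(x)\ge\beta$.

If $m_n<1$ for all large $n$, then $(x_n)$ is eventually constant and $h_\mu(x)<\beta$, a contradiction. Hence $\mu(B(x,2r_n))\ge r_n^\beta$ for infinitely many $n$, and $h_\mu(x)=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdarboux}]
Let $\alpha=\inf_{\zu}h_\mu$. Halving $\zu$ repeatedly and keeping a heavier closed half, we find $x$ with $\mu(B(x,2^{1-n}))\ge2^{-n}$ for all $n$. Thus $0\le\alpha\le1$. As $\mu$ is HM, every non-empty $E_\mu(h)$ is dense, so $\{h_\mu<\beta\}$ is dense for all $\beta>\alpha$. The value $\alpha$ is attained by Lemma \ref{lembaire}, and every value in $(\alpha,1]$ by Proposition \ref{propivt}.
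\end{proof}

\section{A non-HM measure with a constant spectrum}\label{secblock}

We call a triple $(c,a,b)$ \emph{admissible} if $0\le c<a\le b\le1$.

\begin{proposition}\label{propblock}
Let $(c,a,b)$ be admissible and let $V$ be a non-empty open interval. There are a finite absolutely continuous measure $\nu$ with compact support in $V$, and a compact set $K\subset V$ of dimension $c$, such that:
\begin{enumerate}
\item $\nu(B(x,r))\le Cr^a$ for all $x\in\R$ and $r>0$,
\item $h_\nu\ge1$ outside $K$, and $a\le h_\nu\le b$ on $K$,
\item $\dim\{x\in K:h_\nu(x)=h\}=c$ for every $h\in[a,b]$.
\end{enumerate}
\end{proposition}

We build $\nu$ and $K$ in $\zu$. An affine map then sends them into $V$.

\subsection{The Cantor set and the exponent}

Consider the sets of integers
$$T=\{j\ge1:\lfloor cj\rfloor>\lfloor c(j-1)\rfloor\},\qquad Q=\{1,4,9,\dots\},\qquad S=T\cup Q .$$
Fix $s\in(c,a)$. For integers $0\le i\le j$ one has $\#(T\cap(i,j])=\lfloor cj\rfloor-\lfloor ci\rfloor$, hence
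$$\#(S\cap(i,j])\le c(j-i)+\sqrt{j-i}+2\le s(j-i)+C .$$
Define
$$K=\Big\{x=\sum_{j\in S}x_j2^{-j}:x_j\in\{0,1\}\Big\},\qquad \varphi(x)=a+(b-a)\sum_{k\ge1}x_{k^2}2^{-k}.$$
Infinitely many integers are missing from $S$, so the $x_j$ are the usual binary digits of $x$. The coding map $\{0,1\}^S\to K$ is thus a continuous bijection, hence a homeomorphism. It follows that $K$ is compact and that $\varphi:K\to[a,b]$ is continuous. Counting the free digits, we see that for $0\le i\le j$,
\begin{equation}\label{count}
\begin{gathered}
\text{inside a dyadic interval of generation $i$, the set $K$ meets}\\
\text{at most $C2^{s(j-i)}$ dyadic intervals of generation $j$.}
\end{gathered}
\end{equation}
Taking $i=0$ gives $\dim K\le s$. As $s\in(c,a)$ is arbitrary, $\dim K\le c$. In particular $\lambda(K)=0$.

Let $h\in[a,b]$. Fix the digits $x_j$, $j\in Q$, so that $\varphi(x)=h$, and choose the digits $x_j$, $j\in T\setminus Q$, by tossing a fair coin. The law of $x$ is carried by $\{x\in K:\varphi(x)=h\}$, and it gives mass at most $2^{-cj+\sqrt j+1}$ to each dyadic interval of generation $j$. By the mass distribution principle,
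\begin{equation}\label{fibre}
\dim\{x\in K:\varphi(x)=h\}=\dim K=c\qquad\text{for all }h\in[a,b].
\end{equation}

\subsection{The measure and its local dimensions}

Extend $\varphi$ to a continuous map $\zu\to[a,b]$, write $\rho(y)=\dist(y,K)$, and set
$$d\nu(y)=\rho(y)^{\varphi(y)-1}\,d\lambda_0(y).$$

\begin{lemma}\label{lemint}
There is $C$ such that $\int_{B(x,r)}\rho^{\,t-1}d\lambda\le Cr^t$ for all $x\in\R$, $0<r\le1$ and $t\in[a,1]$.
\end{lemma}

\begin{proof}
It suffices to treat $r=2^{-i}$. For $j\ge i$, let $A_j=\{y\in B(x,r):\rho(y)\le2^{-j}\}$. Each point of $A_j$ is within $2^{-j}$ of $K\cap B(x,2r)$, and $B(x,2r)$ meets at most five dyadic intervals of generation $i$. So $\lambda(A_j)\le C2^{-j}2^{s(j-i)}$ by \eqref{count}. The integrand is at most $r^{t-1}$ outside $A_i$, and at most $2\cdot2^{j(1-t)}$ on $A_j\setminus A_{j+1}$. Since $\bigcap_jA_j\subset K$ is negligible, the integral is at most
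$$2r^t+C\sum_{j\ge i}2^{-jt}2^{s(j-i)}\le r^t\Big(2+C\sum_{m\ge0}2^{-(a-s)m}\Big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{propblock}]
On $\zu$ we have $\rho\le1$, so the density of $\nu$ is at most $\rho^{\,a-1}$. Lemma \ref{lemint} shows that $\nu$ is finite and gives (1). Near a point outside $K$ the density is bounded, so $h_\nu\ge1$ there.

Let $x\in K$ and $0<r\le1$. Call $m(r)$ and $M(r)$ the infimum and the supremum of $\varphi$ on $B(x,r)\cap\zu$. On this set $\rho\le r$, so the density lies between $r^{M(r)-1}$ and $\rho^{\,m(r)-1}$. By Lemma \ref{lemint},
\begin{equation}\label{sandwich}
r^{M(r)}\le\nu(B(x,r))\le Cr^{m(r)}.
\end{equation}
Both exponents tend to $\varphi(x)$ as $r\to0$. Thus $h_\nu=\varphi$ on $K$. This completes (2), and (3) is \eqref{fibre}.
\end{proof}

\section{Prescribing the spectrum of a non-HM measure}\label{secnonhm}

The next lemma serves in both the non-HM and the HM case.

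\begin{lemma}\label{lemsum}
Let $\alpha\geq0$. For $n\ge1$, let $(\nu_n,K_n)$ be given by Proposition \ref{propblock} for an admissible triple $(c,a,b)$, depending on $n$, with $a\ge\alpha$, and for an open interval $V_n\subset(0,1)$. Assume that
\begin{equation}\label{sep}
\lambda(V_n)\le2^{-n}\qquad\text{and}\qquad V_n\cap K_m=\emptyset\ \text{ for }m<n .
\end{equation}
Let $N$ be the set of points lying in infinitely many $V_n$. Then $\dim N\le0$, and there are $\ep_n>0$ such that $\mu=\lambda_0+\sum_n\ep_n\nu_n$ is finite and:
\begin{enumerate}
\item $\alpha\le h_\mu\le1$ on $\zu$,
\item $h_\mu=h_{\nu_n}$ on $K_n$, for every $n$,
\item $h_\mu=1$ on $\zu\setminus(N\cup\bigcup_nK_n)$, hence almost everywhere on $\zu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\dim N\le0$ because $\sum_n\lambda(V_n)^t<\infty$ for every $t>0$. Let $\delta_n\in(0,1)$ be the distance from the support of $\nu_n$ to $\R\setminus V_n$. Take $\ep_n$ so small that
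$$\ep_n\nu_n(\R)\le2^{-n}\delta_n\qquad\text{and}\qquad\ep_n\nu_n(B(x,r))\le2^{-n}r^\alpha\quad(x\in\R,\ 0<r\le1).$$
Then $\mu$ is finite, and $r\le\mu(B(x,r))\le3r^\alpha$ for $x\in\zu$ and $0<r\le1$. This is (1).

If $x\notin V_n$, then $\ep_n\nu_n(B(x,r))\le2^{-n}r$ for all $r$, since the left side vanishes for $r\le\delta_n$. Let $x\in\zu\setminus N$, and choose $p$ such that $x\notin V_n$ for $n>p$. The measure $\lambda_0+\sum_{n>p}\ep_n\nu_n$ gives $B(x,r)$ a mass between $r$ and $3r$ when $r\le1$. By \eqref{min},
$$h_\mu(x)=\min\big(1,h_{\nu_1}(x),\dots,h_{\nu_p}(x)\big).$$
By \eqref{sep}, the sets $K_n$ are pairwise disjoint and do not meet $N$. Items (2) and (3) now follow from item (2) of Proposition \ref{propblock}.
\end{proof}

In the situation of the lemma, put $L_n(h)=\{x\in K_n:h_{\nu_n}(x)=h\}$. If $(c,a,b)$ is the $n$-th triple, this set has dimension $c$ for $h\in[a,b]$, and is empty otherwise. For $h\ne1$, the lemma gives
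\begin{equation}\label{levels}
\bigcup_nL_n(h)\ \subset\ E_\mu(h)\ \subset\ N\cup\bigcup_nL_n(h).
\end{equation}

Now let $f\in\caf$, with the notation of Definition \ref{defF}. The countable family
$$\cat=\big\{\big((1-1/k)c_i,\,a_i,\,b_i\big):i,k\ge1\big\}$$
consists of admissible triples with $a\ge\alpha$, and
\begin{equation}\label{supT}
f(h)=\sup\{c:(c,a,b)\in\cat,\ a\le h\le b\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thnonhm}]
Apply Lemma \ref{lemsum} to a sequence running through $\cat$, with $V_n=(2^{-n},2^{1-n})$. Here $N=\emptyset$, so \eqref{levels} and \eqref{supT} give $d_\mu(h)=f(h)$ for $h\ne1$.
\end{proof}

\section{Prescribing the spectrum of a HM measure}\label{sechm}

\begin{proof}[Proof of Theorem \ref{thmain}]
Add the triple $(0,\alpha,1)$ to $\cat$. For $h\in[\alpha,1]$, the supremum in \eqref{supT} becomes $\max(f(h),0)$. Let $(\tau_n,U_n)_{n\ge1}$ list all pairs formed by a triple of this enlarged family and a non-empty open subinterval of $(0,1)$ with rational endpoints.

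Suppose that $K_1,\dots,K_{n-1}$ have been chosen. Their union is compact and Lebesgue-negligible, so there is an open interval $V_n\subset U_n$ satisfying \eqref{sep}. Take $(\nu_n,K_n)$ from Proposition \ref{propblock} for $\tau_n$ and $V_n$. Let $\mu$ be the measure of Lemma \ref{lemsum}, and let $U\subset\zu$ be a non-degenerate interval.

By the lemma, $E_\mu(h)$ is empty for $h\notin[\alpha,1]$, and $E_\mu(1)$ has full Lebesgue measure, so that $\dim(E_\mu(1)\cap U)=1$. For $h\in[\alpha,1)$, \eqref{levels} gives
$$\bigcup_{n:\,U_n\subset U}L_n(h)\ \subset\ E_\mu(h)\cap U\ \subset\ N\cup\bigcup_nL_n(h).$$
Every triple occurs with some $U_n\subset U$, and $\dim N\le0$. Therefore the sets on the left and on the right both have dimension $\max(f(h),0)$. Thus $\dim(E_\mu(h)\cap U)$ has the required value for every $h$, whatever $U$ is.
\end{proof}

\begin{remark}
The intervals $[a_i,b_i]$ of Definition \ref{defF} may be replaced by arbitrary non-empty compact sets $A_i\subset[\alpha,1]$ with $c_i\le\min A_i$. Indeed, such a set is a continuous image of $\{0,1\}^Q$ \cite[Theorem 4.18]{K}, and this surjection can serve as $\varphi$ in Section \ref{secblock}. Nothing else changes.
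\end{remark}

\section{Prescribing the spectrum of a HM monotone function}\label{secmono}

The distribution function of a measure may have H\"older exponent larger than $1$ at a point where the local dimension is $1$. A bounded perturbation of the density rules this out.

\begin{proof}[Proof of Theorem \ref{thmono}]
Let $\mu$ be the measure of Section \ref{sechm}, before normalization. It is absolutely continuous, $\mu\ge\lambda_0$, and $h_\mu\le1$ on $\zu$. For a dyadic interval $I\subset[0,1)$ of generation $j(I)$, let $H_I$ be the Haar function, equal to $1$ on the left half of $I$, to $-1$ on the right half and to $0$ elsewhere. Choose $\sigma_I=\pm1$ with $\sigma_I\int H_I\,d\mu\ge0$, and set
$$g=\sum_I\frac{\sigma_I H_I}{(j(I)+2)^2},\qquad\mu'=\mu+g\lambda_0,\qquad Z(x)=\mu'([0,x]).$$
Since $|g|\le\pi^2/6-1<2/3$, we have $\mu/3\le\mu'\le2\mu$. So $Z$ is continuous and strictly increasing, and $h_{\mu'}=h_\mu$. For $0<\gamma<1$, the function $Z$ is in $C^\gamma_x$ exactly when $\mu'(B(x,r))=O(r^\gamma)$. Hence $\min(h_Z,1)=h_\mu$ on $\zu$.

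The Haar functions are orthogonal. Thus, for $I=[u,v)$ of generation $j$,
$$\Big|2Z\Big(\frac{u+v}2\Big)-Z(u)-Z(v)\Big|=\Big|\int H_I\,d\mu'\Big|=\Big|\int H_I\,d\mu\Big|+\frac{2^{-j}}{(j+2)^2}\ge\frac{2^{-j}}{(j+2)^2}.$$
If $Z$ were in $C^\gamma_x$ for some $\gamma\in(1,2)$, the left side would be $O(2^{-j\gamma})$ along the dyadic intervals whose closure contains $x$, because it vanishes for affine functions. This is impossible. So $h_Z\le1$, and $h_Z=h_\mu$ everywhere on $\zu$.
\end{proof}

With $\mu=\lambda_0$, the same argument gives a strictly increasing function with H\"older exponent $1$ at every point. Such a function is used in \cite{BS} and constructed in \cite{BS2}.

\begin{thebibliography}{99}

\bibitem{A} H. Aikawa, Quasiadditivity of Riesz capacity, \emph{Math. Scand.} \textbf{69} (1991), 15--30.

\bibitem{B} J. Barral, Inverse problems in multifractal analysis, arXiv:1311.3895.

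\bibitem{BaS} J. Barral, S. Seuret, Besov spaces in multifractal environment and the Frisch--Parisi conjecture, arXiv:2007.00971.

\bibitem{BP} C. J. Bishop, Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press (2017).

\bibitem{BS} Z. Buczolich, S. Seuret, Measures and functions with prescribed homogeneous multifractal spectrum, \emph{J. Fractal Geom.} \textbf{1} (2014), 295--333; arXiv:1302.2421.

\bibitem{BS2} Z. Buczolich, S. Seuret, Homogeneous multifractal measures with disjoint spectrum and monoh\"older monotone functions, \emph{Real Anal. Exchange} \textbf{40} (2014/2015), 277--290.

\bibitem{DILTV} B. Dyda, L. Ihnatsyeva, J. Lehrb\"ack, H. Tuominen, A. V. V\"ah\"akangas, Muckenhoupt $A_p$-properties of distance functions and applications to Hardy--Sobolev-type inequalities, arXiv:1705.01360.

\bibitem{ES} C. Esser, S. Seuret, Prescription of Hausdorff dimension of level sets for H\"older continuous functions, arXiv:2612.26981.

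\bibitem{F} K. J. Falconer, \emph{Fractal Geometry}, John Wiley \& Sons (1990).

\bibitem{J} S. Jaffard, Construction de fonctions multifractales ayant un spectre de singularit\'es prescrit, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{315} (1992), 19--24.

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer (1995).

\bibitem{S} S. Seuret, A survey on prescription of multifractal behavior, arXiv:2001.11834.

\end{thebibliography}

\end{document}
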